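\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Xd}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cum}{\operatorname{Cum}}
\newcommand{\ddr}{\mathrm d}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\step}[1]{\noindent\textit{Step} #1.}

\title[A short proof of uniform-in-time correlation estimates]{A short proof of uniform-in-time correlation estimates\\for interacting Brownian particles}
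\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N$ confined Langevin particles with weak smooth mean-field interactions, Bernou and Duerinckx proved that the $m$-particle correlation function is $O(N^{1-m})$ in a negative Sobolev norm, uniformly in time. We give an elementary, self-contained proof of this theorem. It consists of two inductions. One bounds finite differences of the trajectories with respect to the random inputs of the particles, and the other integrates out these inputs one at a time. The argument uses no partial differential equation and no ergodic or moment estimate. It also gives a stronger statement: the initial law is arbitrary, the coupling threshold is explicit and independent of $m$, and test functions need only $m-1$ derivatives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

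\subsection{General overview}
Let $Z^{i,N}=(X^{i,N},V^{i,N})$, $1\le i\le N$, be particles in the phase space $\Xd:=\R^d\times\R^d$ that obey the Langevin equations
\begin{equation}\label{eq:Langevin}
\left\{\begin{array}{l}
\ddr X^{i,N}_t=V^{i,N}_t\ddr t,\\[1mm]
\ddr V^{i,N}_t=-\frac\kappa N\sum_{j=1}^N\nabla W(X^{i,N}_t-X^{j,N}_t)\,\ddr t-\frac\beta2V^{i,N}_t\ddr t-aX^{i,N}_t\ddr t+\ddr B^i_t.
\end{array}\right.
\end{equation}
Here $a,\beta>0$, $\kappa\ge0$, and $W\in C^\infty_b(\R^d)$. The $B^i$ are independent Brownian motions, and the initial data $Z_\circ^{i,N}$ are i.i.d.\@ with law $\mu_\circ$ and independent of them. Write $F^{m,N}_t$ for the joint law of $m$ distinct particles at time~$t$. The $m$-particle correlation function is the signed measure
\begin{equation}\label{eq:def-G}
G^{m,N}_t(z_1,\ldots,z_m)\,:=\,\sum_{\pi\vdash\br m}(-1)^{\sharp\pi-1}(\sharp\pi-1)!\prod_{J\in\pi}F_t^{\sharp J,N}(z_J),
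\end{equation}
where the sum is over partitions of $\br m:=\{1,\ldots,m\}$ and $z_J:=(z_j)_{j\in J}$. Propagation of chaos says that $G^{m,N}_t\to0$ for $m\ge2$ as $N\uparrow\infty$. The finer property
\begin{equation}\label{eq:scaling}
G^{m,N}_t\,=\,O(N^{1-m})
\end{equation}
is called \emph{higher-order propagation of chaos}. It is what one needs to truncate the BBGKY hierarchy and to justify corrections to the mean-field limit.

With constants that grow in time, \eqref{eq:scaling} was proved by Duerinckx~\cite{D21} for Newtonian particles with smooth interactions, and by Hess-Childs and Rowan~\cite{HR} for diffusions with bounded interactions; see also~\cite{DJ}. The first uniform-in-time result is due to Bernou and Duerinckx~\cite[Theorem~1.1]{BD} and concerns~\eqref{eq:Langevin} with small $\kappa$. Their proof treats the noise by a diagrammatic expansion on the space of measures, treats the initial data by Glauber calculus, and draws its time decay from hypocoercive estimates on the linearized mean-field equation in weighted negative Sobolev spaces.

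Two other routes to uniform-in-time bounds have appeared since. Bernou, Duerinckx, and M\'enard~\cite{BDM} replace the diagrams by moment bounds on the empirical measure, which they sharpen through the BBGKY hierarchy. They allow correlated initial data, but still rely on the ergodic estimates of~\cite{BD}, and their threshold on $\kappa$ depends on $m$ and on the initial law. Xie~\cite{Xie}, for overdamped particles, runs a bootstrap on the whole nonlinear hierarchy for correlations, and this is carried over to the Langevin case by hypocoercivity in~\cite[Proposition~1.1(i)]{BD2}. This gives $L^2$ bounds for merely bounded forces. It requires, however, an initial density in an $L^2$ space with inverse Gibbs weight and a threshold on $\kappa$ that depends on this density, so it does not contain~\cite[Theorem~1.1]{BD}.

The purpose of this note is to prove that theorem directly on the trajectories, with neither a hierarchy nor a mean-field equation. The only long-time input is the stability of the damped harmonic oscillator.

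\subsection{Main result}
Let $L(x,v):=(v,-ax-\frac\beta2v)$ be the linear part of the drift. Its eigenvalues solve $\lambda^2+\frac\beta2\lambda+a=0$, so they have negative real parts, and we may set
\begin{equation}\label{eq:kappa0}
\Lambda\,:=\,\int_0^\infty|e^{sL}|\,\ddr s\,<\,\infty,\qquad\kappa_0\,:=\,\big(1+4\Lambda\|\nabla^2W\|_\infty\big)^{-1}.
\end{equation}
The number $\Lambda$ depends only on $a$ and $\beta$. The norm below is defined in Section~\ref{sec:notation}.

\begin{theor}[Uniform-in-time higher-order propagation of chaos]\label{th:main}
Let $\kappa\in[0,\kappa_0]$ and let $\mu_\circ$ be any probability measure on $\Xd$. For all $2\le m\le N$ and $t\ge0$,
\begin{equation}\label{eq:main}
\|G^{m,N}_t\|_{W^{-(m-1),1}(\Xd)^{\otimes m}}\,\le\,C_mN^{1-m},
\end{equation}
where $C_m$ depends only on $m,a,\beta$, and $\|\nabla W\|_{W^{m-1,\infty}}$. In particular, for all $\phi_1,\ldots,\phi_m\in W^{m-1,\infty}(\Xd)$,
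\[\Big|\int_{\Xd^m}(\phi_1\otimes\cdots\otimes\phi_m)\,G^{m,N}_t\Big|\,\le\,C_mN^{1-m}\prod_{i=1}^m\|\phi_i\|_{W^{m-1,\infty}}.\]
\end{theor}

\begin{rem}
This contains~\cite[Theorem~1.1]{BD}. There, $W$ is even, $\mu_\circ$ has a stretched exponential moment, the threshold on $\kappa$ depends on $m$ and on the exponent in that moment, and $m-1$ is replaced in the norm by an unspecified index $\ell_m$.
\end{rem}

\subsection{Extensions}
The proof uses the dynamics only through the integral equation~\eqref{eq:fixed} below. It therefore applies word for word to the overdamped system
\[\ddr Y_t^{i,N}=-\tfrac\kappa N\textstyle\sum_{j=1}^N\nabla W(Y_t^{i,N}-Y_t^{j,N})\,\ddr t-aY_t^{i,N}\ddr t+\ddr B^i_t,\]
on taking $\Xd=\R^d$, $L=-a\Id$, and $K=-\nabla W$. Gaussianity plays no role either: the $B^i$ may be any i.i.d.\@ continuous processes. On the other hand, we do need smooth forces and a contracting linear flow. We thus recover neither the periodic variants discussed in~\cite{BD} nor the results of~\cite{Xie,BD2} for bounded forces.

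\subsection{Strategy and plan of the paper}
We merge the initial datum and the noise of particle $j$ into a single random input $\omega_j$, so that the trajectories become deterministic functions of $N$ independent variables. Theorem~\ref{th:main} then follows from two facts.
\begin{enumerate}[---]
\item A mixed difference of $Z^{i,N}_t$ with respect to the inputs of $n$ other particles is $O(N^{-n})$, uniformly in time and in the values of the inputs (Proposition~\ref{prop:traj}).
\item If functions $f_1,\ldots,f_m$ of independent inputs have differences of this size, then their joint cumulant is $O(N^{1-m})$ (Proposition~\ref{prop:cum}).
\end{enumerate}
We apply the second fact to the Dirac masses $f_i=\delta_{Z^{i,N}_t}$, whose joint cumulant is exactly $G^{m,N}_t$.

Several of the ideas involved are known. The scheme of bounding discrete derivatives of trajectories and inserting them in a cumulant inequality is that of~\cite{D21}, where the inputs are the initial data alone. Treating whole noise paths as inputs goes back to Tanaka~\cite{Tanaka}; see also~\cite{CDFM}. Pathwise contraction for weakly coupled Langevin particles was used by Bolley, Guillin, and Malrieu~\cite{BGM}. The difference seminorms below, and the idea of controlling cumulants by averaging over one variable at a time, appear in the work of Isaev, McKay, and Zhang~\cite{IMZ} on asymptotic enumeration; see also~\cite{Isaev}. The underlying identity is Brillinger's law of total cumulance~\cite{Brillinger}. What we add is the uniform-in-time difference bound at all orders, and a version of the cumulant bound for tagged particles that removes the need to pass through the empirical measure. No result from these works is assumed.

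\subsubsection*{Plan of the paper}
Section~\ref{sec:prelim} sets up the pathwise formulation and the rules for differences and cumulants. The cumulant bound is proved in Section~\ref{sec:cum}. The difference bound and Theorem~\ref{th:main} are proved in Section~\ref{sec:chaos}.

\subsection{Notation}\label{sec:notation}
\begin{enumerate}[---]
\item We write $\sharp S$ for the cardinality of $S$, and $\pi\vdash S$ if $\pi$ is a partition of $S$ into nonempty blocks.
\item Linear and multilinear maps carry their operator norms, and $\|\phi\|_{W^{\ell,\infty}}:=\max_{0\le j\le\ell}\|\nabla^j\phi\|_\infty$. For an integer $\ell\ge1$, the space $W^{-\ell,1}(\Xd)$ is the completion of the finite signed measures for the norm $\|h\|:=\sup\{\int\phi\,h:\|\phi\|_{W^{\ell,\infty}}\le1\}$. The map $z\mapsto\delta_z$ into this space is bounded and Lipschitz.
\item Tensor products of Banach spaces are completed for the projective norm. This is the largest norm with $\|g\otimes h\|\le\|g\|\|h\|$, so~\eqref{eq:main} holds a fortiori for the other usual tensor norms, including the one obtained by testing against $\phi^{\otimes m}$ as in~\cite{BD,BDM}. A finite signed measure $G$ on $\Xd^m$ is regarded as the Bochner integral $\int\delta_{z_1}\otimes\cdots\otimes\delta_{z_m}\,G(\ddr z)\in W^{-\ell,1}(\Xd)^{\otimes m}$.
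\end{enumerate}

\section{Preliminary}\label{sec:prelim}

\subsection{Pathwise formulation}\label{sec:path}
Fix $t\ge0$ and $\kappa\in[0,\kappa_0]$. Set $K(x,v):=(0,-\nabla W(x))$, and equip $\Omega:=C([0,t];\Xd)$ with the uniform norm. For $\omega=(\omega_1,\ldots,\omega_N)\in\Omega^N$, consider the system
\begin{equation}\label{eq:fixed}
Z^i_s\,=\,\omega_i(s)+\frac\kappa N\sum_{j=1}^N\int_0^se^{(s-r)L}K(Z^i_r-Z^j_r)\,\ddr r,\qquad 0\le s\le t,\quad i\in\br N.
\end{equation}
By~\eqref{eq:kappa0} we have $\kappa\le1$ and
\begin{equation}\label{eq:small}
2\kappa\Lambda\|\nabla K\|_\infty\,\le\,\tfrac12.
\end{equation}
Hence the right-hand side of~\eqref{eq:fixed} is a $\frac12$-contraction in $Z\in\Omega^N$ for the maximum norm. There is thus a unique solution $Z(\omega)$ for every $\omega$, and it is Lipschitz in $\omega$. By variation of constants, the solution of~\eqref{eq:Langevin} on $[0,t]$ is $Z^{i,N}=Z^i(\omega)$ with the inputs
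\begin{equation}\label{eq:inputs}
\omega_i(s)\,=\,e^{sL}Z_\circ^{i,N}+\int_0^se^{(s-r)L}(0,\ddr B^i_r),
\end{equation}
which are i.i.d.\@ random elements of $\Omega$.

\subsection{Discrete calculus}
From here to the end of Section~\ref{sec:cum}, $\Omega$ may be any Polish space with a probability measure $P$. Functions on $\Omega^N$ are continuous and take values in Banach spaces. For bounded functions, $\E_k$ denotes integration over $\omega_k$ with respect to $P$, and $\E:=\E_1\cdots\E_N$.

Given a second configuration $\omega'\in\Omega^N$, let $R_jf(\omega)$ be the value of $f$ after $\omega_j$ is replaced by $\omega'_j$. These operators commute. For $S\subset\br N$, define
\[D_j:=R_j-\Id,\qquad D_S:=\prod_{j\in S}D_j,\qquad[f]_S:=\sup_{\omega,\omega'\in\Omega^N}\|D_Sf(\omega)\|.\]
In particular, $[f]_\varnothing=\sup\|f\|$. These seminorms obey the same rules as bounds on partial derivatives.

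\begin{lem}\label{lem:rules}
Let $S\subset\br N$ and $k\in\br N$.
\begin{enumerate}[(i)]
\item \emph{Removing an index:} $[f]_S\le2[f]_{S\setminus\{k\}}$.
\item \emph{Averaging:} if $f$ is bounded, then $[\E_kf]_S\le[f]_S$ and $[f-\E_kf]_S\le[f]_{S\cup\{k\}}$.
\item \emph{Product rule:} if $f_1,\ldots,f_p$ are bounded, then
\[[f_1\otimes\cdots\otimes f_p]_S\,\le\,\sum_{S_1\sqcup\cdots\sqcup S_p=S}[f_1]_{S_1}\cdots[f_p]_{S_p},\]
where the disjoint sets $S_1,\ldots,S_p$ may be empty.
\item \emph{Chain rule:} if $S\ne\varnothing$, if $f$ takes values in $\Xd$, and if $\phi\in W^{\sharp S,\infty}(\Xd)$ is scalar or vector-valued, then
\[[\phi(f)]_S\,\le\,\sum_{\pi\vdash S}\|\nabla^{\sharp\pi}\phi\|_\infty\prod_{T\in\pi}[f]_T.\]
\end{enumerate}
\end{lem}

\begin{proof}
Item~(i) is the triangle inequality. For~(ii), if $k\in S$, then $D_S\E_kf=0$ and both bounds follow. If $k\notin S$, then $D_S\E_kf=\E_kD_Sf$ and $D_S(\E_kf-f)=\int D_{S\cup\{k\}}f\,P(\ddr\omega_k')$.

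For~(iii) and~(iv), fix $\omega,\omega'$ and interpolate:
\[f^\theta\,:=\,\Big(\prod_{j\in S}(\Id+\theta_jD_j)f\Big)(\omega),\qquad\theta\in[0,1]^S.\]
The operator $\Id+\theta_jD_j=(1-\theta_j)\Id+\theta_jR_j$ does not increase the supremum norm. With $\partial_T:=\prod_{j\in T}\partial_{\theta_j}$, this gives $\|\partial_Tf^\theta\|\le[f]_T$ for all $T\subset S$. At the vertex $\theta=\mathbf 1_T$ we have $f^\theta=(\prod_{j\in T}R_jf)(\omega)$. For smooth $\phi$, the fundamental theorem of calculus therefore yields
\[D_S(f_1\otimes\cdots\otimes f_p)(\omega)=\int_{[0,1]^S}\partial_S(f_1^\theta\otimes\cdots\otimes f_p^\theta)\,\ddr\theta,\qquad D_S(\phi(f))(\omega)=\int_{[0,1]^S}\partial_S(\phi(f^\theta))\,\ddr\theta.\]
The Leibniz rule gives~(iii). The usual chain rule, $\partial_S(\phi(f^\theta))=\sum_{\pi\vdash S}\nabla^{\sharp\pi}\phi(f^\theta)\big((\partial_Tf^\theta)_{T\in\pi}\big)$, gives~(iv) for smooth $\phi$, and the general case follows by mollification.
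\end{proof}

\subsection{Correlation functions and cumulants}
Let $\Vc$ be a Banach space. For $I\subset\br m$, let $\Vc^{\otimes I}$ be the tensor product of copies of $\Vc$ labeled by $I$, with $\Vc^{\otimes\varnothing}:=\R$. When tensors with disjoint sets of labels are multiplied, each factor goes to the slot with its label, so the order of multiplication is irrelevant. Given bounded $f_1,\ldots,f_m:\Omega^N\to\Vc$, we place $f_i$ in slot $i$ and define the joint cumulant
\begin{equation}\label{eq:def-cum}
\Cum[f_1,\ldots,f_m]\,:=\,\sum_{\pi\vdash\br m}(-1)^{\sharp\pi-1}(\sharp\pi-1)!\bigotimes_{J\in\pi}\E\Big[\bigotimes_{i\in J}f_i\Big]~\in~\Vc^{\otimes m}.
\end{equation}
For the particle system, let $P$ be the law of the inputs~\eqref{eq:inputs} and let $\Vc=W^{-(m-1),1}(\Xd)$. Then $\E[\bigotimes_{i\in J}\delta_{Z^i_t}]=F^{\sharp J,N}_t$, so that~\eqref{eq:def-G} reads
\begin{equation}\label{eq:G-cum}
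G^{m,N}_t\,=\,\Cum[\delta_{Z^1_t},\ldots,\delta_{Z^m_t}].
\end{equation}

As usual, cumulants are coefficients of the logarithm of a generating function. To express this for tensors, let $\Ac:=\bigoplus_{I\subset\br m}\Vc^{\otimes I}$, and write $y^I$ for the components of $y\in\Ac$. Define the product of $g\in\Vc^{\otimes I}$ and $h\in\Vc^{\otimes J}$ as $g\otimes h$ if $I\cap J=\varnothing$, and as $0$ otherwise. This makes $\Ac$ a commutative algebra. If $y^\varnothing=0$, then $y^{m+1}=0$, so the series for $e^y$ and $\log(1+y)$ are finite sums and satisfy their usual identities. Expanding them, we find for $I\ne\varnothing$,
\begin{equation}\label{eq:explog}
(e^y)^I=\sum_{\pi\vdash I}\bigotimes_{J\in\pi}y^J,\qquad(\log(1+y))^I=\sum_{\pi\vdash I}(-1)^{\sharp\pi-1}(\sharp\pi-1)!\bigotimes_{J\in\pi}y^J.
\end{equation}
In particular, $\Cum[f_1,\ldots,f_m]$ is the $\br m$-component of $\log\E[e^{f_1+\cdots+f_m}]$.

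\section{Estimation of cumulants}\label{sec:cum}
The following bound concerns functions $f_i$ that may depend strongly on their own variable $\omega_i$, but depend weakly on all the others.

\begin{prop}\label{prop:cum}
Let $2\le m\le N$, and let $f_1,\ldots,f_m:\Omega^N\to\Vc$ satisfy
\begin{equation}\label{eq:hyp}
[f_i]_S\,\le\,MN^{-\sharp(S\setminus\{i\})}\qquad\text{for all $i\in\br m$ and $S\subset\br N$ with $\sharp S\le m-1$},
\end{equation}
for some $M>0$. Then $\|\Cum[f_1,\ldots,f_m]\|\le c_mM^mN^{1-m}$, where $c_m$ depends only on $m$.
\end{prop}

\begin{proof}
By multilinearity we may take $M=1$. In this proof, $\lesssim$ means $\le$ up to a factor depending only on $m$. Consider the cumulants with respect to the first $k$ variables,
\[u_k\,:=\,\log\big(\E_1\cdots\E_k\,e^{f_1+\cdots+f_m}\big):\Omega^N\to\Ac,\qquad0\le k\le N.\]
Thus $u_0=f_1+\cdots+f_m$ and $u_N^{\br m}=\Cum[f_1,\ldots,f_m]$. We first derive a recursion for $u_k$ and then estimate it.

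\medskip
\step1 Integrating out one variable.\\
For $1\le k\le N$, set $v_k:=u_{k-1}-\E_ku_{k-1}$. Since $\E_ku_{k-1}$ does not depend on $\omega_k$, we have $e^{u_k}=\E_ke^{u_{k-1}}=e^{\E_ku_{k-1}}\,\E_ke^{v_k}$, that is,
\begin{equation}\label{eq:rec}
u_k\,=\,\E_ku_{k-1}+w_k,\qquad w_k:=\log\E_ke^{v_k}.
\end{equation}
By~\eqref{eq:explog}, the components of $w_k$ for $I\ne\varnothing$ are
\[w_k^I\,=\,\sum_{\pi\vdash I}\sum_{\rho\vdash\pi}(-1)^{\sharp\rho-1}(\sharp\rho-1)!\bigotimes_{\gamma\in\rho}\E_k\Big[\bigotimes_{J\in\gamma}v_k^J\Big].\]
The term $\pi=\{I\}$ is $\E_kv_k^I=0$. To the other terms we apply Lemma~\ref{lem:rules}(ii)--(iii), which gives for all $S\subset\br N$,
\begin{equation}\label{eq:w}
[w_k^I]_S\,\lesssim\,\sum_{\substack{\pi\vdash I\\\sharp\pi\ge2}}~\sum_{\bigsqcup_{J\in\pi}S_J=S}~\prod_{J\in\pi}[u_{k-1}^J]_{S_J\cup\{k\}}.
\end{equation}

\medskip
\step2 Proof that, for all $\varnothing\ne I\subset\br m$ and $S\subset\br N$ with $\sharp I+\sharp S\le m$,
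\begin{equation}\label{eq:claim}
\max_{0\le k\le N}\,[u_k^I]_S\,\lesssim\,N^{1-\sharp(I\cup S)}.
\end{equation}
The proposition is the case $I=\br m$, $S=\varnothing$.

We use induction on $\sharp I$. If $I=\{i\}$, then $u_k^I=\E_1\cdots\E_kf_i$, and~\eqref{eq:claim} follows from~\eqref{eq:hyp} and Lemma~\ref{lem:rules}(ii).

Now let $\sharp I\ge2$. Each block $J$ in~\eqref{eq:w} has $\sharp J\le\sharp I-1$, hence also $\sharp J+\sharp(S_J\cup\{k\})\le m$. The induction hypothesis therefore gives
\[[u_{k-1}^J]_{S_J\cup\{k\}}\,\lesssim\,N^{1-\sharp(J\cup S_J\cup\{k\})}\,=\,N^{-\sharp((J\cup S_J)\setminus\{k\})}.\]
As $J$ runs over $\pi$, the sets $J\cup S_J$ cover $I\cup S$. Hence~\eqref{eq:w} yields
\[[w_k^I]_S\,\lesssim\,N^{-\sharp((I\cup S)\setminus\{k\})}.\]
By~\eqref{eq:rec} and Lemma~\ref{lem:rules}(ii), we have $[u_k^I]_S\le[u_{k-1}^I]_S+[w_k^I]_S$, while $u_0^I=0$. Summing over $k$, and noting that at most $m$ indices $k$ lie in $I\cup S$, we obtain
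\[\max_{0\le k\le N}\,[u_k^I]_S\,\le\,\sum_{k=1}^N[w_k^I]_S\,\lesssim\,m\,N^{1-\sharp(I\cup S)}+N\cdot N^{-\sharp(I\cup S)}.\]
This is~\eqref{eq:claim}. The induction has only $m$ stages, so the final constant depends only on $m$.
\end{proof}

\section{Higher-order propagation of chaos}\label{sec:chaos}
We return to the solution $Z=Z(\omega)$ of~\eqref{eq:fixed}, with $\kappa\in[0,\kappa_0]$ and $2\le m\le N$. In this section, $C$ denotes constants that depend only on $m$, $\Lambda$, and $\|K\|_{W^{m-1,\infty}}$. In particular, they do not depend on $t$ or~$N$.

\begin{prop}\label{prop:traj}
For $1\le n\le m-1$, we have
\[\alpha_n\,:=\,\sup\big\{[Z^i_s]_S\,:\,0\le s\le t,~S\subset\br N,~\sharp S=n,~i\in\br N\setminus S\big\}\,\le\,CN^{-n}.\]
\end{prop}

\begin{proof}
Let $\sharp S=n$ and $i\notin S$. Then $D_S$ annihilates the term $\omega_i(s)$ in~\eqref{eq:fixed}, so that
\begin{equation}\label{eq:diff-fixed}
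[Z^i_s]_S\,\le\,\frac{\kappa\Lambda}N\sum_{j=1}^N\,\sup_{0\le r\le t}\,[K(Z^i_r-Z^j_r)]_S.
\end{equation}
In particular, $\alpha_n\le2^n\kappa\Lambda\|K\|_\infty$ is finite. Assume by induction that $\alpha_p\le CN^{-p}$ for $1\le p<n$, an empty assumption if $n=1$. The sum in~\eqref{eq:diff-fixed} has two kinds of terms.
\begin{enumerate}[---]
\item If $j\notin S$, then $[Z^i_r-Z^j_r]_T\le2\alpha_{\sharp T}$ for every nonempty $T\subset S$. In the chain rule of Lemma~\ref{lem:rules}(iv), we set apart the partition $\{S\}$ and use the induction hypothesis for all others. This gives
\[[K(Z^i_r-Z^j_r)]_S\,\le\,2\|\nabla K\|_\infty\,\alpha_n+CN^{-n}.\]
\item If $j\in S$, we first remove the index $j$ by Lemma~\ref{lem:rules}(i), and find
\[[K(Z^i_r-Z^j_r)]_S\,\le\,2[K(Z^i_r-Z^j_r)]_{S\setminus\{j\}}\,\le\,CN^{1-n}.\]
For $n=1$, the last bound holds because $K$ is bounded. For $n\ge2$, it follows from the chain rule and the induction hypothesis, since $S\setminus\{j\}$ has $n-1$ elements and contains neither $i$ nor $j$.
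\end{enumerate}
There are at most $N$ terms of the first kind and only $n$ of the second. Thus~\eqref{eq:diff-fixed} and~\eqref{eq:small} give
\[\alpha_n\,\le\,2\kappa\Lambda\|\nabla K\|_\infty\,\alpha_n+CN^{-n}\,\le\,\tfrac12\alpha_n+CN^{-n}.\]
As $\alpha_n$ is finite, we can absorb it on the left, which closes the induction.
\end{proof}

The coefficient of $\alpha_n$ in the last display is the same at every order. This is why a single threshold $\kappa_0$ serves for all $m$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $i\in\br m$, let $S\subset\br N$ with $\sharp S\le m-1$, and let $\|\phi\|_{W^{m-1,\infty}}\le1$. Then
\[[\phi(Z^i_t)]_S\,\le\,2[\phi(Z^i_t)]_{S\setminus\{i\}}\,\le\,CN^{-\sharp(S\setminus\{i\})}.\]
The first inequality is Lemma~\ref{lem:rules}(i). The second follows from $|\phi|\le1$ if $S\setminus\{i\}$ is empty, and from the chain rule and Proposition~\ref{prop:traj} otherwise. Taking the supremum over $\phi$, we see that the continuous maps $f_i:=\delta_{Z^i_t}$, with values in $\Vc=W^{-(m-1),1}(\Xd)$, satisfy~\eqref{eq:hyp} with $M=C$. By~\eqref{eq:G-cum} and Proposition~\ref{prop:cum},
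\[\|G^{m,N}_t\|_{W^{-(m-1),1}(\Xd)^{\otimes m}}\,\le\,c_mC^mN^{1-m}.\]
The constants depend neither on $t$ nor on the law $P$ of the inputs, so~\eqref{eq:main} holds for all $t\ge0$ and all~$\mu_\circ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
A.~Bernou and M.~Duerinckx.
Uniform-in-time estimates on corrections to mean field for interacting Brownian particles.
arXiv:2405.19306.

\bibitem{BD2}
A.~Bernou and M.~Duerinckx.
Mean-field approximation, Gibbs relaxation, and cross estimates.
arXiv:2507.23123.

\bibitem{BDM}
A.~Bernou, M.~Duerinckx, and M.~M\'enard.
Creation of chaos for interacting Brownian particles.
arXiv:2504.09917.

\bibitem{BGM}
F.~Bolley, A.~Guillin, and F.~Malrieu.
Trend to equilibrium and particle approximation for a weakly selfconsistent Vlasov--Fokker--Planck equation.
\emph{M2AN Math. Model. Numer. Anal.}, 44:867--884, 2010.

\bibitem{Brillinger}
D.~R. Brillinger.
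The calculation of cumulants via conditioning.
\emph{Ann. Inst. Statist. Math.}, 21:215--218, 1969.

\bibitem{CDFM}
M.~Coghi, J.-D. Deuschel, P.~K. Friz, and M.~Maurelli.
Pathwise McKean--Vlasov theory with additive noise.
arXiv:1812.11773.

\bibitem{D21}
M.~Duerinckx.
On the size of chaos via Glauber calculus in the classical mean-field dynamics.
\emph{Comm. Math. Phys.}, 382:613--653, 2021.

\bibitem{DJ}
M.~Duerinckx and P.-E. Jabin.
Correlation estimates for Brownian particles with singular interactions.
arXiv:2510.01507.

\bibitem{HR}
E.~Hess-Childs and K.~Rowan.
Higher-order propagation of chaos in $L^2$ for interacting diffusions.
arXiv:2310.09654.

\bibitem{Isaev}
M.~Isaev.
A tail bound for cumulant series for complex functions of independent random variables.
arXiv:2508.16952.

\bibitem{IMZ}
M.~Isaev, B.~D. McKay, and R.-R. Zhang.
Cumulant expansion for counting Eulerian orientations.
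\emph{J. Combin. Theory Ser. B}, 172:263--314, 2025.

\bibitem{Tanaka}
H.~Tanaka.
Limit theorems for certain diffusion processes with interaction.
In \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, pages 469--488. North-Holland, 1984.

\bibitem{Xie}
P.~Xie.
Uniform-in-time estimates on the size of chaos for interacting particle systems.
arXiv:2411.15406.

\end{thebibliography}

\end{document}
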